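\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\LL}{\mathbb L}
\newcommand{\Af}{\mathbb A_f}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\G}{\Gamma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
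\newcommand{\cX}{\mathcal X}
\newcommand{\m}{\mathfrak m}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Ta}{\mathrm{Ta}}
\newcommand{\Va}{\mathrm{Va}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Exact uniformizations and Shimura curves]{An exact rigid analytic uniformization theorem for Jacobians of Shimura curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Longo, Rotger and Vigni constructed, from the homology of a $p$-arithmetic group, a rigid analytic torus isogenous to the square of the $p$-new quotient $J$ of the Jacobian of a Shimura curve. We replace this isogeny by an isomorphism. Once an auxiliary Hecke operator is removed from its definition, the torus is isomorphic to an explicit abelian variety defined over $\Q$, which up to Eisenstein isogenies is an extension of the dual of $J$ by $J$. No prime is excluded, and nothing is assumed on the residual Galois representations. We also show that this variety can differ from $J^2$ at non-Eisenstein primes, and we obtain an exact form of a conjecture of M.~Greenberg on the periods of elliptic curves.
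\end{abstract}

\maketitle

\section{Introduction}

The theory of Stark--Heegner points, initiated by Darmon in \cite{Dar}, rests on a comparison between Tate periods and certain $p$-adic integrals attached to a $p$-arithmetic group. Dasgupta (\cite{Das}) assembled these integrals into a rigid analytic torus, which he showed to be isogenous to two copies of the $p$-new quotient of a modular Jacobian. For Shimura curves the corresponding theorem is due to Longo, Rotger and Vigni (\cite{LRV}). It implies, over $\Q$, a conjecture of M.~Greenberg (\cite[Conjecture 2]{Gr}), which was also proved by Dasgupta and Greenberg (\cite{DG}).

These results amount to equalities of $\mathcal L$-invariants, and in that form they have been extended to totally real fields by Spie\ss\ (\cite{Sp}) and by Gehrmann and Rosso (\cite{GR}). An $\mathcal L$-invariant, however, sees neither roots of unity nor the passage to a sublattice of finite index. The finer results that we know of concern classical modular curves and the refined conjecture of Mazur and Tate, on which see de Shalit (\cite{dS}) and Bullach--Honnor (\cite{BH}). From these, Barrera Salazar and Llerena-C\'ordova (\cite{BL}) have recently deduced a comparison of the tame parts of Darmon's and Tate's periods of an elliptic curve, under restrictions on the curve and on the primes involved. The purpose of this article is to determine the whole torus of \cite{LRV} up to isomorphism.

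To state our results we need some notation. Let $D>1$ be the discriminant of an indefinite quaternion algebra over $\Q$, let $R$ be an Eichler order of level $M$ in it and let $p\nmid DM$ be any prime. Write $\G$ for the group of norm $1$ elements of $R[1/p]$ and $K_p$ for the unramified quadratic extension of $\Q_p$. Let $J$ be the $p$-new quotient of the Jacobian $J_0^D(pM)$; its dual $J^\vee$ is the $p$-new subvariety. Set
\[ H:=H_1(J(\C),\Z),\qquad T:=H\otimes\Gm,\qquad t_r:=T_r-r-1\quad(r\nmid pDM\text{ prime}). \]
If $\cM_0$ is the module of $\Z$-valued measures of mass $0$ on $\PP^1(\Q_p)$, there is a natural surjection $\varrho:H^1(\G,\cM_0)\to\Hom(H,\Z)$. Thus $T$ is a subgroup of $\tilde T:=\Hom(H^1(\G,\cM_0),\Gm)$. With $\cH_p$ denoting Drinfeld's half-plane, the boundary map and multiplicative integration give a period map
\[ \Phi:H_2(\G,\Z)\longrightarrow H_1(\G,\Div^0\cH_p)\longrightarrow\tilde T(\C_p). \]
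The lattice of \cite{LRV} is $L=\Phi(t_rH_2(\G,\Z))\subset T(\Q_p)$, and \cite[Theorem 1.1]{LRV} asserts that $T/L$ is Hecke-equivariantly isogenous to $J^2$ over $K_p$.

Since $L$ depends on $r$, an exact statement requires a canonical lattice. Call $h\in H_2(\G,\Z)$ \emph{cuspidal} if its Eisenstein component in $H_2(\G,\Q)$ is zero, and put
\[ Z:=\{h\in H_2(\G,\Z)\mid h\text{ is cuspidal and }\Phi(h)\in T\},\qquad L_0:=\Phi(Z). \]
We shall see that $t_rL_0\subset L\subset L_0$ for every $r$. Let $w$ be the number of roots of unity in $\Q_p$ and fix a homomorphism $\arg:\Q_p^\times\to\frac1w\Z/\Z$ with kernel $p^\Z(1+2p\Z_p)$. Define a lattice in $H_\Q^2=H_1(J(\C)^2,\Q)$ by
\[ \Pi:=\bigl\{(u,v)\in H_\Q^2\ \big|\ u\equiv\arg(\lambda)\bmod H\text{ and }v=\ord_p(\lambda)\text{ for some }\lambda\in L_0\bigr\}. \]
It depends only on the valuations and the tame parts of the periods. Our main result is the following.

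\begin{theorem}\label{main}
The complex torus $H_\R^2/\Pi$, together with its quasi-isogeny to $J^2$, descends to an abelian variety $\cA$ over $\Q$. There is a Hecke-equivariant isomorphism
\[ T/L_0\simeq\cA^{\rm an} \]
of rigid analytic groups over $K_p$.
\end{theorem}

In particular, $T/L$ maps onto $\cA^{\rm an}$ with kernel exactly $L_0/L$. The shape of $\cA$ can be read off from $\Pi$.

\begin{corollary}\label{cor}
There is an exact sequence $0\to J_1\to\cA\to J_2\to0$ of abelian varieties over $\Q$, and there are isogenies $J\to J_1$ and $J_2\to J^\vee$ whose kernels are killed by $t_r^2$ for all $r\nmid pDM$. Moreover, there is an isogeny $\cA\to J\times J^\vee$ whose kernel is killed by all the $wt_r^2$.
\end{corollary}

Away from Eisenstein primes we can describe $\cA$ with no reference to periods. Let $\T\subset\End(H)$ be generated by the $T_r$ with $r\nmid pDM$ and by the Atkin--Lehner involution $W_p$. Let $X$ be the $\T$-module of degree zero divisors on the set $\Sigma$ of supersingular points of $X_0^D(M)$ in characteristic $p$. If $\m$ is a maximal ideal of $\T$ whose residual representation $\bar\rho_\m$ is absolutely irreducible, write $\cV_\m$ for Carayol's Galois representation (\cite{Ca}), which is free of rank $2$ over the completion $\T_\m$.

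\begin{theorem}\label{noneis}
Suppose that $\bar\rho_\m$ is absolutely irreducible, of any characteristic $\ell$.
\begin{enumerate}
\item[(i)] The $\m$-adic Tate module of $\cA$ is isomorphic to $(X_\m\otimes_{\T_\m}\cV_\m)^2$.
\item[(ii)] If $\bar\rho_\m(G_{\Q_p})$ contains a non-scalar matrix, then there is an isogeny $\cA\to J^2$ over $\Q$ whose kernel has no $\m$-torsion.
\item[(iii)] If $\bar\rho_\m(G_{\Q_p})$ consists of scalars and $\ell\nmid 6DM$, then the kernel of every $\T$-linear isogeny $T/L_0\to (J^2)^{\rm an}$ over $K_p$ has non-zero $\m$-torsion.
\end{enumerate}
\end{theorem}

Case (iii) occurs for a positive proportion of the primes $p$ as soon as $X_0^D(M)$ has positive genus (Remark \ref{exist}). So $\cA$ cannot be replaced by $J^2$ in Theorem \ref{main}, even if Eisenstein primes are disregarded. The condition $\ell\nmid6DM$ serves only to quote Ihara's lemma. For elliptic curves, Theorem \ref{main} shows that the period lattice uniformizes an actual member of the isogeny class over $\Q$; see \S\ref{greenberg}.

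Our proof makes no use of Hida families. We equip the Tate module of $T/L_0$ with a second Galois action, of global origin (Section \ref{actions}), and construct an integral involution that exchanges the two actions. Informally, this Tate module is the middle homology of Darmon's ``mock Hilbert modular surface'' $\G\backslash(\cH\times\cH_p)$. The graph of the Hodge--Tate period map cuts out on it one $(-2)$-curve for each supersingular point (Section \ref{classes}), and the involution is the product of the reflections in these curves (Section \ref{unif}).

Several of the ideas have a history. Galois actions on the cohomology of $\G$ were applied to $\mathcal L$-invariants in \cite{Sp}. The cohomology of $\cH_p$ was studied as a complex of smooth representations by Dat (\cite{Dat}), and our use of the Gross--Hopkins map follows Scholze (\cite{Sc2}). The involution is an analogue of the plectic symmetry of Nekov\'a\v r and Scholl (\cite{NS}; see \cite{DF} for mock surfaces), and the two maps from which it is built resemble the creation and annihilation operators used in \cite{FS}. Theorem \ref{noneis} should be compared with Helm's description of Jacobians of Shimura curves by character groups (\cite{He}), and the end of its proof adapts an argument of Ribet (\cite{Ri}).

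\bigskip

\noindent\emph{Notation and conventions.} We write $G_k$ for the absolute Galois group of a field $k$ and $\chi$ for the cyclotomic character. The symbols $\Ta$ and $\Va$ denote the full Tate module and its tensor product with $\Q$; a subscript $\ell$ or $\m$ indicates the corresponding component. We view $\bar\Q$ inside $\C$ and embed it in $\C_p$ in such a way that $\arg(e^{2\pi i/w})=1/w$. The roots $e^{2\pi i/n}$ identify $\hat\Z(1)$ with $\hat\Z$. Finally, $F:=\T\otimes\Q$ is a product of totally real fields, and it is generated by the $T_r$ by strong multiplicity one.

\section{Periods and Tate modules}

\subsection{The canonical lattice}

Let $\St$ be the group of locally constant $\Z$-valued functions on $\PP^1(\Q_p)$ modulo constants, so that $\cM_0=\Hom(\St,\Z)$. The groups $C_0$, $C_1$ of chains of the Bruhat--Tits tree fit into exact sequences
\begin{equation}\label{tree}
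0\to C_1\to C_0\to\Z\to0,\qquad 0\to C_0\to C_1\to\St\to0.
\end{equation}
By Shapiro's lemma, the groups $H_i(\G,\Z)$ and $H_i(\G,\St)$ are finitely generated, $H_0(\G,\St)$ is finite, and there is an exact sequence
\begin{equation}\label{MV}
H_2(\G_0^D(M),\Z)^2\to H_2(\G,\Z)\xrightarrow{\theta}H_1(\G_0^D(pM),\Z)\to H_1(\G_0^D(M),\Z)^2.
\end{equation}
Put $H':=H_1(J^\vee(\C),\Z)$. This is the kernel of the degeneracy map $\pi_*$ from the homology of $X_0^D(pM)$ to two copies of that of $X_0^D(M)$, and it embeds in $H$ with finite index (\cite[Lemma 6.2]{LRV}). The operator $t_r$ is invertible on $H_\Q$ and zero on $H_2(\G_0^D(M),\Q)$. Hence the cuspidal part of $H_2(\G,\Q)$ is $t_rH_2(\G,\Q)$, and $\theta$ maps it isomorphically to $H_\Q$.

We take three further facts from \cite{LRV}. The kernel of $\varrho$ is killed by $t_r$ (\S4.2 there). The map $\Phi$ is Hecke-equivariant and takes values in $\tilde T(\Q_p)$ (Proposition 5.1 and the proof of Proposition 6.1). Lastly, $\ord_p\Phi(t_rh)=\pm t_r\theta(h)$ in $H$ (Proposition 6.3), with a sign that depends only on conventions. Therefore
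\begin{equation}\label{ord}
\ord_p\Phi(h)=\pm\theta(h)\quad\text{in $H$, for all }h\in Z.
\end{equation}
Note also that $L_0$ is stable under $\T$.

\begin{lemma}\label{lattice}
For every prime $r\nmid pDM$:
\begin{enumerate}
\item[(i)] $t_rH_2(\G,\Z)\subset Z$, and so $t_rL_0\subset L\subset L_0$;
\item[(ii)] $t_r^2H'\subset\ord_p(L_0)\subset H'$;
\item[(iii)] the kernel of $\ord_p$ on $L_0$ is finite and killed by $t_r^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $t_r$ kills $\tilde T/T$.

Let $\G'$ be the stabilizer of a vertex or an edge. We claim that $t_r$ kills the torsion of $H_1(\G',\Z)$, which is generated by classes of elements $\gamma$ of finite order. The class $T_r[\gamma]$ is a sum over the orbits of $\gamma$ on the $r+1$ cosets $g\G'$ of norm $r$, an orbit of length $k$ contributing $[g^{-1}\gamma^kg]$. If $k>1$ or $\gamma=\pm1$ then $\gamma^k=\pm1$. Otherwise the coset corresponds to an ideal of norm $r$ in the principal ideal domain $\Z[\gamma]$, and $g$ can be taken in $\Z[\gamma]$. In both cases the contribution is $k[\gamma]$, which proves the claim.

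If $x\in H_1(\G_0^D(pM),\Z)$ lifts an element of $H'$, then the claim and \eqref{MV} show that $t_rx$ lies in the image of $\theta$. Now (ii) follows from (i) and \eqref{ord}.

Finally, let $h\in Z$ satisfy $\ord_p\Phi(h)=0$. Then $\theta(h)$ is torsion, hence so is $h$, and $t_rh$ comes from $H_2(\G_0^D(M),\Z)^2$. Since $\cM_0$ is torsion-free, $\Phi$ factors through $H_2(\G/\{\pm1\},\Z)$. But $H_2(\G_0^D(M)/\{\pm1\},\Z)\simeq\Z$ is killed by $t_r$, so $\Phi(t_r^2h)=1$.
\end{proof}

\subsection{Tate modules of rigid analytic tori}\label{tori}

Consider a quotient $Q=(Y\otimes\Gm)/\Lambda$, where $Y$ is free of finite rank, $\Lambda\subset Y\otimes K_p^\times$, and $\ord_p:\Lambda\to Y$ has finite kernel and cokernel. By Lemma \ref{lattice}, an example is
\[ P:=T/L_0. \]
The inverse of $\ord_p:\Lambda_\Q\simeq Y_\Q$ is an element $q_Q\in\End(Y_\Q)\otimes K_p^\times$ with $\ord_p(q_Q)=1$. Quasi-homomorphisms $Q\to Q'$ correspond to linear maps $f:Y_\Q\to Y'_\Q$ such that $fq_Q=q_{Q'}f$.

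Extend $\arg$ to a homomorphism $\C_p^\times\to\Q/\Z$ that kills $1+2p\mathcal O_{K_p}$ and sends each $e^{2\pi i/n}$ to $1/n$. Define $\Pi(Q)\subset Y_\Q^2$ by the formula used for $\Pi=\Pi(P)$. The map
\[ (\arg,\ord_p):Q(\C_p)\longrightarrow Y_\Q^2/\Pi(Q) \]
is surjective with uniquely divisible kernel, so it is bijective on torsion. Thus, functorially in $Q$,
\begin{equation}\label{tate}
\Ta(Q)=\Pi(Q)\otimes\hat\Z\ \subset\ \Va(Q)=(Y\otimes\Af)^2.
\end{equation}
In these coordinates $\sigma\in G_{K_p}$ acts by
\begin{equation}\label{kummer}
\sigma(u,v)=\bigl(\chi(\sigma)u+\kappa_\sigma(q_Q)v,\ v\bigr),
\end{equation}
where $\kappa_\sigma:K_p^\times\otimes\Q\to\Af$ is the Kummer cocycle computed with roots taken in $\ker(\arg)$. The vectors $(u,0)$ form the \emph{toric part}.

Let $A_0$ be the product of the abelian varieties attached to the Galois orbits of newforms occurring in $J$, each taken once, so that $\End_\Q(A_0)\otimes\Q=F$. Put
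\[ N:=\Hom_\Q(A_0,J)\otimes\Q,\qquad V_\Q:=H_1(A_0(\C),\Q),\qquad V:=\Va(A_0)=V_\Q\otimes\Af. \]
Then $V_\Q$ is free of rank $2$ over $F$, the determinant of $V$ is $\chi$, and $H_\Q=N\otimes_FV_\Q$. Over $K_p$ both $J$ and $A_0$ are tori of the above kind. The period lattice of $J$ is isomorphic to $X$ (see \cite{Bu}, \cite{He}), so $X_\Q\simeq N$ as $F$-modules. The rational cocharacter space of $A_0$ is free of rank one over $F$. Hence $q:=q_{A_0}$ lies in $F\otimes K_p^\times$, and a generator $y$ of that space gives a basis
\[ v^+:=(y,0),\qquad v^-:=(0,y) \]
of $V$ over $F\otimes\Af$.

\begin{lemma}\label{basis}
\begin{enumerate}
\item[(i)] $\End_{F_\ell[G_{K_p}]}(V_\ell)=F_\ell$ for every prime $\ell$.
\item[(ii)] The element $v^+\wedge v^-$ belongs to $\bigwedge^2_FV_\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over each factor of $F_\ell$, the module $V_\ell$ is an extension of $1$ by $\chi$, and it is non-split because $\ord_p(q)=1$. This gives (i).

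For (ii), choose a polarization of $A_0$ over $\Q$. Its Rosati involution is trivial on $F$, so its Weil pairing has the form $\mathrm{Tr}_{F/\Q}\circ e$ for a non-degenerate alternating $F$-bilinear form $e$ on $V_\Q$. In terms of the $p$-adic uniformization, the Weil pairing between the toric part and the quotient by it is induced by a $\Z$-valued pairing between the cocharacter group and the period lattice. Hence $\mathrm{Tr}_{F/\Q}(a\,e(v^+,v^-))\in\Q$ for all $a\in F$, that is, $e(v^+,v^-)\in F$.
\end{proof}

\section{Galois actions on the homology of $\G$}\label{actions}

\subsection{The tower of Shimura curves}

Set $G:=\{g\in\GL_2(\Q_p)\mid\det g\in\Z_p^\times\}$. For small compact open subgroups $K\subset G$, let $X_K$ be the Shimura curve over $\Q$ with level $K$ at $p$ and Eichler level $M$ elsewhere, and put $X_\infty:=\varprojlim X_K$. An idempotent of $R\otimes\Z_p$ cuts out of the universal abelian surface a $p$-divisible group $\cG$ of height $2$ and dimension $1$. The scheme $X_\infty$ classifies bases of the Tate module of $\cG$, and $G$ acts on it through quasi-isogenies of height $0$. Strong approximation gives
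\begin{equation}\label{complex}
X_\infty(\C)=\G\backslash(\cH\times G),
\end{equation}
where $\cH$ is the complex upper half-plane.

For $n\ge1$ let $D_n(G)$ be the bounded below derived category of smooth $(\Z/n)[G]$-modules. If $G$ acts on a space $S$, an object $\cW$ of $D_n(G)$ defines a complex of sheaves $\underline\cW$ on the stack $[S/G]$. This functor has a right adjoint $R\Gamma(S,-)$, whose cohomology groups are $\varinjlim_KH^i([S/K],-)$. We apply this to three kinds of sheaves: \'etale sheaves with continuous $G$-action on $X_{\infty,\bar\Q}$; equivariant sheaves on the space \eqref{complex}; and v-sheaves on $[S/G]$, for $S$ a spatial diamond over $\C_p$. In the last case the limit is $H^i_{\text{\'et}}(S,-)$ on \'etale sheaves, by \cite[\S\S14--15]{Sc3} (compare \cite[\S2]{Sc2}). Here and below $p$ may divide $n$.

The comparison theorems of Artin and Huber for the proper curves $X_K$ show that the three theories yield the same object $R\Gamma(X_\infty,\Z/n)$ of $D_n(G)$. The first theory endows it with an action of $G_\Q$. Put $\cX:=[X_{\infty,\C_p}/G]$. Since $\cH$ is contractible, adjunction in the other two theories gives, for bounded $\cW$,
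\begin{equation}\label{adj}
\Hom\bigl(\mathbb H_0(\G,\cW),\Z/n\bigr)=\Hom_{D_n(G)}\bigl(\cW,R\Gamma(X_\infty,\Z/n)\bigr)=\Hom_{D(\cX,\Z/n)}(\underline\cW,\Z/n),
\end{equation}
where $\mathbb H_0$ is hyperhomology. Whenever $\mathbb H_0(\G,\cW)$ is finite, it thus acquires an action of $G_\Q$ which is functorial in $\cW$. We call it the \emph{global action}. It commutes with the operators $T_r$, which come from finite \'etale $G$-equivariant correspondences on $X_\infty$ defined over $\Q$. For $\cW=(C_1/n)[-1]$ it is the usual action on $H_1(\G_0^D(pM),\Z/n)$, the dual of the first \'etale cohomology group of the moduli stack of level $pM$.

\subsection{The Tate module of $T/L_0$}

Let $j:\cH_p\to\PP^1$ be the inclusion of adic spaces over $\C_p$, and $i$ that of its complement $\PP^1(\Q_p)$. Define
\[ \cK_n:=R\Gamma(\PP^1,j_!\mu_n)\in D_n(G). \]
Its only non-zero cohomology groups are $\St\otimes\mu_n$ in degree $1$ and $\Z/n$ in degree $2$. Fix a prime $\ell$ and set
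\[ \LL_n:=\mathbb H_0(\G,\cK_n),\qquad\LL:=\varprojlim_k\LL_{\ell^k}. \]
The groups $\LL_n$ are finite, and there is an exact sequence
\begin{equation}\label{graded}
H_1(\G,\St)\otimes\Z_\ell(1)\longrightarrow\LL\longrightarrow H_2(\G,\Z)\otimes\Z_\ell.
\end{equation}
The group $G_{K_p}$ acts on $\cK_n$ by transport of structure. The induced action on $\LL$, which we call the \emph{local action}, commutes with the global one by functoriality. Write $\LL_{\rm cusp}$ for the intersection of $\LL/\mathrm{torsion}$ with the largest Hecke-stable subspace of $\LL\otimes\Q$ on which $t_r$ is invertible.

\begin{proposition}\label{compare}
There is a Hecke-equivariant isomorphism $\LL_{\rm cusp}\simeq\Ta_\ell(P)$ which carries the local action to the natural action of $G_{K_p}$. The global action on $\Va_\ell(P)=(H\otimes\Q_\ell)^2$ preserves the toric part. On this part and on the quotient it is the natural action on $H\otimes\Q_\ell=\Va_\ell(J)$.
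\end{proposition}

\begin{proof}
Let $\cE$ be the group of classes of line bundles on $\PP^1_{\C_p}$ equipped with a continuous trivialization over $\PP^1(\Q_p)$. It is an extension
\[ 0\longrightarrow\cF\longrightarrow\cE\xrightarrow{\deg}\Z\longrightarrow0,\qquad\cF:=\mathcal C(\PP^1(\Q_p),\C_p^\times)/\C_p^\times. \]
This is the push-out of $0\to\Div^0\cH_p\to\Div\cH_p\to\Z\to0$ along the map sending a divisor to a rational function defining it. So $\Phi$ is the boundary map of $\cE$ followed by the integration map $\int:H_1(\G,\cF)\to\tilde T(\C_p)$.

The group $\cF$ is divisible, and its quotient $\cF'$ by $\St\otimes\C_p^\times$ is uniquely divisible. By the universal coefficient theorem, $\int$ restricts to an isomorphism on $H_1(\G,\St\otimes\C_p^\times)$, and $H_0(\G,\St\otimes\C_p^\times)=0$. Therefore $\int$ is surjective, and its kernel is isomorphic to the divisible group $H_1(\G,\cF')$.

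On the \'etale site of $\PP^1$, the fibre of $\Gm\to Ri_*\Gm$ has global cohomology $0$ in degree $0$ and $\cE$ in degree $1$. The Kummer sequence thus gives a morphism
\[ [\cE\xrightarrow{n}\cE]\longrightarrow\cK_n \]
in the derived category of modules over the abstract group $G\times G_{K_p}$, the source being placed in degrees $1$ and $2$. It is an isomorphism, since $\cE[n]=\St\otimes\mu_n$ and $\cE/n=\Z/n$. Hence an element of $\LL_n$ is represented by a $2$-chain $a$ and a $1$-cycle $b$ of $\G$ with values in $\cE$ such that $\partial a=nb$. The transition map $\LL_{n\ell}\to\LL_n$ is $(a,b)\mapsto(a,\ell b)$. As $H_1(\G,\Z)$ is finitely generated, $\LL$ is also the limit of the subgroups $\LL'_n$ of classes having a representative with $\deg b=0$.

For a homomorphism $\phi:A\to B$ of abelian groups, with $B$ written multiplicatively, put
\[ \phi[n]:=\{(x,z)\mid\phi(x)=z^n\}\big/\{(nx,\phi(x))\},\qquad\Ta_\ell(\phi):=\varprojlim\phi[\ell^k]. \]
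If $A$ is finitely generated then there is an exact sequence
\begin{equation}\label{motive}
0\longrightarrow\ker(\phi)\otimes\Z_\ell\longrightarrow\Ta_\ell(\phi)\longrightarrow\Ta_\ell(\coker\phi)\longrightarrow0.
\end{equation}
The rule $(a,b)\mapsto([\deg a],\int b)$ defines a map $\LL'_n\to\Phi[n]$, which is surjective because $\int$ is surjective with divisible kernel. The limit $\LL\to\Ta_\ell(\Phi)$ is then surjective, and a comparison of ranks using \eqref{graded} shows that its kernel is finite. Now consider the exact sequence
\[ \Ta_\ell\bigl(Z\to T(\C_p)\bigr)\longrightarrow\Ta_\ell(\Phi)\longrightarrow\Ta_\ell\bigl(H_2(\G,\Z)/Z\to(\tilde T/T)(\C_p)\bigr). \]
The last term is killed by $t_r$. It is torsion-free by \eqref{motive}, because the definition of $Z$ makes the kernel of $H_2(\G,\Z)/Z\to(\tilde T/T)(\C_p)$ torsion-free. The first term is, by \eqref{ord} and \eqref{motive}, an extension of $\Ta_\ell(P)$ by a finite group. This identifies $\LL_{\rm cusp}$ with $\Ta_\ell(P)$, and all the maps used are equivariant for $G_{K_p}$ and the $T_r$.

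Finally, \eqref{tree} gives morphisms
\[ (C_1\otimes\mu_n)[-1]\to(\St\otimes\mu_n)[-1]\to\cK_n\to(\Z/n)[-2]\to(C_1/n)[-1] \]
in $D_n(G)$. Up to sign, the first two induce $u\mapsto(u,0)$ and, by \eqref{ord}, the last two induce $(u,v)\mapsto v$. The remaining assertions follow from the functoriality of the global action.
\end{proof}

\section{Supersingular classes}\label{classes}

\subsection{Two period maps}

For $x\in\Sigma$ let $U_x\subset X_{\infty,\C_p}$ be the inverse image of the open residue disc at $x$. It is $G$-stable, since a quasi-isogeny of height $0$ between one-dimensional formal groups over $\bar{\mathbb F}_p$ is an isomorphism. We need two known facts about the line bundle $\omega$ of invariant differentials of the Cartier dual of $\cG$.

\begin{enumerate}
\item[(HT)] The Hodge--Tate map $\Va_p(\cG)\otimes\mathcal O\to\omega$ is surjective and compatible with quasi-isogenies. Its kernel defines a $G$-equivariant map $X_\infty\to\PP^1$ over $\Q_p$, and the inverse image of $\cH_p$ is $\coprod_{x\in\Sigma}U_x$. See \cite[\S3.3]{Sc1} and, for Shimura curves, \cite[\S2]{CHJ}.
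\item[(GH)] The Gross--Hopkins period map makes the height $0$ part of the infinite level Lubin--Tate space a $G$-torsor over a projective line. The Hodge filtration identifies $\omega$, equivariantly, with the pull-back of $\mathcal O(-1)$. See \cite{GH}, \cite[\S6]{SW} and \cite[\S3]{Sc2}.
\end{enumerate}

By (HT) we have a map $\pi:\cX\to[\PP^1/G]$. By (GH) and the Serre--Tate theorem, each $x\in\Sigma$ gives a map
\[ \iota_x:\PP^1_{\C_p}\longrightarrow[U_x/G]\subset\cX, \]
canonical up to an automorphism of its source.

\begin{lemma}\label{two}
If $\Theta$ is the tangent bundle of $\PP^1$ with its natural $G$-action, then $\iota_x^*\pi^*\Theta\simeq\mathcal O(-2)$.
\end{lemma}

\begin{proof}
The bundle $\Theta$ consists of the homomorphisms from the tautological sub-bundle to the tautological quotient. Hence $\pi^*\Theta=\omega^2\otimes(\det\Va_p(\cG))^{-1}$. Since $\det G=\Z_p^\times$, the second factor comes from a $\Z_p$-local system. Its pull-back by $\iota_x$ is trivial because $\PP^1_{\C_p}$ has no non-trivial finite \'etale covers. Now apply (GH).
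\end{proof}

\subsection{Construction of the classes}

The \emph{diagonal action} of $\sigma\in G_{K_p}$ on $\LL$ is the composite of its local and global actions. Note that $G_{K_p}$ acts trivially on $\Sigma$, whose points are rational over $\mathbb F_{p^2}$.

\begin{proposition}\label{key}
For every prime $\ell$ there are $\T\otimes\Z_\ell$-linear maps
\[ X\otimes\Z_\ell(1)\xrightarrow{\ \alpha\ }\Ta_\ell(P)\xrightarrow{\ \beta\ }X\otimes\Z_\ell(1), \]
equivariant for the diagonal action, such that $\beta\alpha=-2$.
\end{proposition}

\begin{proof}
Let $\eta:\underline{\cK_n}\to j_!\mu_n$ be the adjunction morphism on $[\PP^1/G]$. Consider the projections
\[ [\cH_p/G]\xleftarrow{\ \mathrm{pr}_1\ }[(\cH_p\times\PP^1)/G]\xrightarrow{\ \mathrm{pr}_2\ }[\PP^1/G]. \]
The morphism $\underline{\cK_n}\to R\mathrm{pr}_{1*}\mathrm{pr}_2^*j_!\mu_n$ adjoint to $\mathrm{pr}_2^*\eta$ is an isomorphism. Indeed, this may be checked over strictly totally disconnected perfectoid spaces, and there on stalks. It then says that $\PP^1$ and the profinite set $\PP^1(\Q_p)$ have the same cohomology over any geometric point $\mathrm{Spa}(C,C^+)$ as over $\C_p$. This is clear for the profinite set. For $\PP^1$ it follows from the proper comparison theorem \cite[Theorem 3.7.2]{Hu}, which holds for all torsion coefficients.

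The diagonal is a $G$-stable Cartier divisor in $\cH_p\times\PP^1$, contained in the open subset $\cH_p\times\cH_p$. Its first Chern class with supports therefore gives a class in $H^2$ of the sheaf $\mathrm{pr}_2^*j_!\mu_n$. By the isomorphism just established, this class is a morphism
\[ \delta:(\Z/n)[-2]\longrightarrow\underline{\cK_n}\qquad\text{on }[\cH_p/G]. \]
By construction, $\eta\circ\delta$ is the restriction of the class of the diagonal to the diagonal itself. Thus
\begin{equation}\label{euler}
\eta\circ\delta=c_1(\Theta)\quad\text{in }H^2([\cH_p/G],\mu_n).
\end{equation}

By \eqref{adj}, the dual of $\LL_n$ is $\LL_n^\vee=\Hom_{D(\cX,\Z/n)}(\underline{\cK_n},\Z/n)$. Let $S_n$ be the group of functions from $\Sigma$ to $\Hom(\mu_n,\Z/n)=H^2(\PP^1_{\C_p},\Z/n)$. By (HT), the sheaf $\pi^*j_!\mu_n$ is the direct sum of the extensions by zero of $\mu_n$ from the $[U_x/G]$. So every $f\in S_n$ defines a morphism $f:\pi^*j_!\mu_n\to\Z/n$. Define $\cl:S_n\to\LL_n^\vee$ and $\res:\LL_n^\vee\to S_n$ by
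\[ \cl(f):=f\circ\pi^*\eta,\qquad\res(h)(x):=\iota_x^*(h\circ\pi^*\delta). \]
Equation \eqref{euler} and Lemma \ref{two} give $\res\circ\cl=-2$.

The diagonal action on $\LL_n^\vee$ is the action of $G_{K_p}$ by transport of structure. As $\pi$, $\eta$ and $\delta$ are defined over $\Q_p$ and the $\iota_x$ are canonical, $\cl$ and $\res$ are equivariant for it. They also commute with $T_r$. To see this, make the same constructions at level $Mr$. The two finite \'etale maps that define $T_r$ commute with $\pi$, because isogenies of degree prime to $p$ induce isomorphisms on $\cG$. Pull-back and trace along them commute with composition by $\pi^*\eta$ and $\pi^*\delta$. Lastly, their base changes by $\iota_x$ are disjoint unions of $r+1$ projective lines, mapping by the $\iota_{x'}$ for the level structures $x'$ above $x$.

All this is compatible with change of $n$. Dualizing $\res$ and $\cl$ and passing to the limit, we get maps
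\[ \Z[\Sigma]\otimes\Z_\ell(1)\longrightarrow\LL\longrightarrow\Z[\Sigma]\otimes\Z_\ell(1) \]
with composite $-2$. The cuspidal part of $\Z[\Sigma]$ is $X$, so by Proposition \ref{compare} they induce maps $\alpha$ and $\beta$ as in the statement. These are $\T$-linear since the $T_r$ generate $F$.
\end{proof}

\section{The exact uniformization}\label{unif}

\subsection{A symmetry of the Tate module}

In this section tensor products of $F$-modules are taken over $F$, $F_\ell$ or $F\otimes\Af$, as appropriate. We first recover the equality of $\mathcal L$-invariants, and with it the main theorem of \cite{LRV}.

\begin{proposition}\label{Linv}
One has $q_P=q$ in $\End(H_\Q)\otimes K_p^\times$.
\end{proposition}

\begin{proof}
Take $\ell=p$ and choose $\sigma\in G_{K_p}$ with $\chi(\sigma)\ne1$ in $\Z_p$. The two eigenspaces of its local action on $\Va_p(P)$ are stable under the global action, and by Proposition \ref{compare} both are isomorphic to $N\otimes V_p$. Hence $\Va_p(P)=V_p\otimes W$, with the global action on the first factor and the local action on the second.

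Using $V_p\simeq V_p^*(1)$, we may view $\alpha$ and $\beta$ as $F_p[G_{K_p}]$-linear maps $\alpha':X_\Q\otimes V_p\to W$ and $\beta':W\to X_\Q\otimes V_p$. By Lemma \ref{basis}(i) we have $\beta'\alpha'=c\otimes1$ for an endomorphism $c$ of $X\otimes\Q_p$. Taking the trace over $V_p$ gives $2c=\pm\beta\alpha$, so $c=\pm1$. Thus $\alpha'$ is injective, and bijective by a dimension count.

It follows that there is an $F_p[G_{K_p}]$-linear isomorphism $\Va_p(P)\simeq N'\otimes V_p$, where $G_{K_p}$ acts trivially on $N'$. Let $g_+$ and $g_-$ be the isomorphisms $H\otimes\Q_p\to N'$ that it induces on the toric parts and on the quotients. Comparing extension classes by \eqref{kummer}, we find that $g_+q_P=qg_-$, with coefficients in $H^1(K_p,\Q_p(1))$. Applying $\ord_p$ gives $g_+=g_-$. Since this map is $F$-linear and $K_p^\times\otimes\Q$ injects into $H^1(K_p,\Q_p(1))$, we conclude that $q_P=q$.
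\end{proof}

Consequently, $(u,v)\mapsto u\otimes v^++v\otimes v^-$ is an identification
\[ \Va(P)=H_\Q\otimes V=N\otimes V\otimes V \]
under which the local action is the action on the last factor.

\begin{theorem}\label{flip}
The lattice $\Ta(P)\subset N\otimes V\otimes V$ is stable under the action of $G_\Q$ on either copy of $V$, and under the involution $s$ that exchanges the two copies.
\end{theorem}

\begin{proof}
Fix $\ell$. The global action commutes with the local one, so by Lemma \ref{basis}(i) it comes from an action on $H\otimes\Q_\ell$. By Proposition \ref{compare} this action is the natural one. In other words, the global action is the action on the first copy of $V_\ell$, which therefore preserves $\Ta_\ell(P)$.

By Lemma \ref{basis}(i) again, every $F_\ell[G_{K_p}]$-linear map $F_\ell(1)\to V_\ell\otimes V_\ell$ takes values in the alternating tensors, and every such map $V_\ell\otimes V_\ell\to F_\ell(1)$ kills the symmetric tensors. Hence $\alpha$ takes values in the $(-1)$-eigenspace of $s$, and $\beta$ kills the $(+1)$-eigenspace. Since $\beta\alpha=-2$ and $X_\Q\simeq N$, the image of $\alpha$ spans the $(-1)$-eigenspace, and $\alpha\beta$ acts on it as $-2$. Therefore
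\[ s=1+\alpha\beta. \]
The right hand side preserves $\Ta_\ell(P)$ by Proposition \ref{key}. Conjugating the global action by $s$, we obtain stability under the action on the second copy.
\end{proof}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{cor}}\label{proofmain}

By \eqref{tate} and Theorem \ref{flip}, the lattice $\Pi\otimes\hat\Z$ in $(H\otimes\Af)^2=\Va(J^2)$ is stable under $G_\Q$. This gives the abelian variety $\cA$ over $\Q$, with
\[ \Ta(\cA)=\Pi\otimes\hat\Z\ \subset\ \Va(\cA)=N\otimes V\otimes F^2. \]
For every $(F\otimes\Af)$-linear isomorphism $c:(F\otimes\Af)^2\to V$ define
\[ \phi_c:\Va(\cA)\longrightarrow\Va(P),\qquad x\otimes v\otimes e\longmapsto x\otimes c(e)\otimes v. \]
If $b$ is the isomorphism given by the basis $(v^+,v^-)$, then $(1\otimes1\otimes b)\Ta(\cA)=\Ta(P)$ by definition. Theorem \ref{flip} thus yields
\[ \phi_b(\Ta(\cA))=s(\Ta(P))=\Ta(P). \]

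We now replace $b$ by a rational isomorphism. By Lemma \ref{basis}(ii) there is an isomorphism $c_0:F^2\to V_\Q$ such that $c_0^{-1}b\in\SL_2(F\otimes\Af)$. This group acts on $\Va(\cA)$ through the last factor, and the stabilizer of $\Ta(\cA)$ is open. By strong approximation we can write $c_0^{-1}b=\gamma k$ with $\gamma\in\SL_2(F)$ and $k$ in the stabilizer. Then $c:=c_0\gamma=bk^{-1}$ maps $F^2$ onto $V_\Q$, and still $\phi_c(\Ta(\cA))=\Ta(P)$.

The generator $y$ identifies the rational cocharacter space of $\cA$ over $K_p$ with $N\otimes F^2$, and $q_\cA=q$. The map $1\otimes c:N\otimes F^2\to H_\Q$ is $F$-linear. By Proposition \ref{Linv} it defines a quasi-isogeny $\cA^{\rm an}\to P$ over $K_p$, whose effect on Tate modules is $\phi_c$. A quasi-isogeny that identifies the full Tate modules is an isomorphism. Moreover, $\phi_c$ commutes with $\End_F(N)=\End_\Q(J)\otimes\Q$, hence with all Hecke operators, including those at the primes dividing $pDM$. This proves Theorem \ref{main}.

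For the corollary, let $\Pi_1$ and $\Pi_2$ be the kernel and the image of $(u,v)\mapsto v$ on $\Pi$. They are the homology groups of an abelian subvariety $J_1$ of $\cA$ and of the quotient $J_2$, both defined over $\Q$. The group $\Pi_1/H$ is isomorphic to the torsion of $L_0$, and $\Pi_2=\ord_p(L_0)$, so the first assertion follows from Lemma \ref{lattice}. The map $(u,v)\mapsto(wu,v)$ embeds $\Pi$ in $H\oplus H'$, and its image contains $wH\oplus w\Pi_2$. This gives the second assertion. \qed

\subsection{Proof of Theorem \ref{noneis}}

Write $\cV:=\cV_\m$, viewed as a lattice in $V_\m$. As $\bar\rho_\m$ is absolutely irreducible, $\T_\m[G_\Q]$ surjects onto $\End_{\T_\m}(\cV)$, and some $t_r$ is a unit in $\T_\m$. By Lemma \ref{lattice}, the toric part then gives an exact sequence
\begin{equation}\label{seq}
0\longrightarrow H_\m\longrightarrow\Ta_\m(P)\longrightarrow H'_\m\longrightarrow0.
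\end{equation}

(i) By Theorem \ref{flip} and Morita equivalence, $\Ta_\m(P)=N_0\otimes\cV\otimes\cV$ for a $\T_\m$-lattice $N_0$ in $N_\m$, the tensor products now being over $\T_\m$. Let $e_1,e_2$ be a basis of $\cV$. The proof of Theorem \ref{flip} shows that
\[ \alpha(x)=\alpha_0(x)\otimes(e_1\otimes e_2-e_2\otimes e_1),\qquad\beta(z\otimes v\otimes v')=\det(v,v')\,\beta_0(z) \]
for some maps $\alpha_0:X_\m\to N_0$ and $\beta_0:N_0\to X_\m$. Then $2\beta_0\alpha_0=-2$, so $\beta_0\alpha_0=-1$. Since $X_\m$ and $N_0$ are torsion-free of the same rank, $\alpha_0$ is an isomorphism. The map $\phi_c$ carries the action of $G_\Q$ on $\Ta(\cA)$ to the action on the last factor, and (i) follows.

(ii) The group $G_{\Q_p}$ acts on $V_\m/F_\m v^+$ through the unramified character $\psi$ that sends Frobenius to $-W_p$. Choose $\sigma\in G_{\Q_p}$ with $\bar\rho_\m(\sigma)$ non-scalar. Then $(\sigma-\psi(\sigma))\cV$ contains a vector $e\notin\m\cV$. This vector is part of a basis of $\cV$ and spans $F_\m v^+$. So the toric part of $\Ta_\m(P)$ is $N_0\otimes\cV\otimes e$. By \eqref{seq} and Proposition \ref{compare}, we get $\Ta_\m(J)\simeq X_\m\otimes\cV$ as $\T_\m[G_\Q]$-modules, whence $\Ta_\m(\cA)\simeq\Ta_\m(J)^2$. By Faltings' theorem, some homomorphism $\cA\to J^2$ agrees with this isomorphism modulo $\ell$. Adding a suitable multiple of $\ell$ times a fixed isogeny turns it into the required isogeny.

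(iii) The hypothesis forces $\chi$ to be trivial modulo $\ell$ on $G_{\Q_p}$. As $\ell$ is odd, we get $\ell\ne p$. Moreover, $\bar\rho_\m$ is unramified at $p$, and Frobenius acts on it as the scalar $-W_p$.

Suppose, for a contradiction, that $\Ta_\m(P)\simeq\Ta_\m(J)^2$ as $\T_\m[G_{K_p}]$-modules, and put $d:=\dim X/\m X>0$. By (i), the dimension of $\Ta_\m(P)/\m$ is $4d$, so $\dim H/\m H=2d$. Passing to the quotients by the toric parts gives $H'_\m\simeq X_\m^2$, so $\dim H'/\m H'=2d$ as well. Hence \eqref{seq} remains exact modulo $\m$. By \eqref{kummer}, a suitable element $\tau$ of inertia satisfies $(\tau-1)(u,v)=(v,0)$ on $\Ta_\m(P)$. Since $\tau$ acts trivially on $\Ta_\m(P)/\m$, we deduce that $H'_\m\subset\m H_\m$.

The surjection $\Ta_\ell(J_0^D(pM))\to H/\m H$ therefore kills the kernel of
\[ \pi_*:\Ta_\ell(J_0^D(pM))\longrightarrow\Ta_\ell(J_0^D(M))^2. \]
Ihara's lemma (\cite[Theorem 2]{DT}) states that, for $\ell\nmid6pDM$, this map is surjective after localization at any non-Eisenstein maximal ideal. So our surjection has the form $f\circ\pi_*$, with $f$ equivariant for $G_\Q$ and for $W_p$, which exchanges the two copies of $\Ta_\ell(J_0^D(M))$.

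The special fibre of $X_0^D(pM)$ at $p$ consists of two copies of that of $X_0^D(M)$. Each degeneracy map is the identity on one copy and Frobenius on the other (\cite{Bu}). The Tate module of the $\mathrm{Pic}^0$ of this fibre is the kernel of the natural surjection $\Ta_\ell(J_0^D(pM))\to X\otimes\Z_\ell$, and by the above description $\pi_*$ maps it into the image of $1+\mathrm{Frob}_pW_p$. This operator vanishes on $H/\m H$, which is a sum of copies of $\bar\rho_\m$. Hence $H/\m H$ is a quotient of $X/\m X$. This gives $2d\le d$, which is absurd. \qed

\begin{remark}\label{exist}
Assume that $X_0^D(M)$ has positive genus, and choose an absolutely irreducible residual representation $\bar\rho$ occurring in its Jacobian, of characteristic $\ell\nmid6DM$. If $p\nmid\ell DM$ splits completely in the field cut out by $\bar\rho$, then the trace of $\bar\rho(\mathrm{Frob}_p)$ is $2=p+1$. By level raising (\cite{DT}), $\bar\rho$ comes from a maximal ideal of $\T$, and this ideal satisfies the hypotheses of (iii).
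\end{remark}

\subsection{An exact form of Greenberg's conjecture}\label{greenberg}

Let $E/\Q$ be an elliptic curve of conductor $pDM$, and let $\xi:H\to\Z$ be any surjection such that $\xi\circ T_r=a_r(E)\xi$ for all $r\nmid pDM$. Put $L_\xi:=\xi(L_0)\subset\Q_p^\times$. Greenberg's conjecture, as proved in \cite[\S7.7]{LRV} and \cite{DG}, says that this lattice is commensurable with the Tate lattice of $E$.

\begin{theorem}
There is an elliptic curve $E'$ over $\Q$, isogenous to $E$ over $\Q$, such that $\Gm/L_\xi\simeq(E')^{\rm an}$ over $K_p$. Equivalently, if $k$ is the number of roots of unity in $L_\xi$, then the $k$-th powers of the elements of $L_\xi$ form exactly the group generated by the Tate period of $E'$.
\end{theorem}

\begin{proof}
The torus $\Gm/L_\xi$ is the quotient of $P$ by the image of $\ker(\xi)\otimes\Gm$. Under the isomorphism of \S\ref{proofmain}, the space $\ker(\xi)_\Q$ corresponds to an $F$-submodule of $N\otimes F^2=\Hom_\Q(A_0,\cA)\otimes\Q$. The image of $\ker(\xi)\otimes\Gm$ is then the abelian subvariety of $\cA$ generated by the images of the homomorphisms in this submodule, and so it is defined over $\Q$. Let $E'$ be the quotient of $\cA$ by it. This is a one-dimensional quotient of $J^2$ on which each $T_r$ acts as $a_r(E)$, hence it is isogenous to $E$ over $\Q$. The last assertion follows because the $k$-th power map identifies $\Gm/\mu_k$ with $\Gm$.
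\end{proof}

\end{document}
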